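\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ipl}{\ensuremath{\mathbf{IPL}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Close}{\ensuremath{\mathsf{Close}}}
\newcommand{\Test}{\ensuremath{\mathsf{Test}}}
\newcommand{\iPV}{\mathit{iPV}}
\newcommand{\iPLV}{\mathit{iPLV}}

\title{Truth-tables of optimal size and a subexponential decision method for Intuitionistic Logic}
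\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Leme, Coniglio and Lopes showed that Intuitionistic Propositional Logic (\ipl) is decided by $3$-valued non-deterministic truth-tables, with at most $2^n$ rows for a formula of length $n$. We determine how many rows are needed. If the formula has $v$ variables, $2\le v\le n$, then a subtable with $2^{O(n\log v/\log n)}$ rows is already sound and complete, and it can be generated within the same time bound in polynomial working space. Moreover, inputs of $N$ bits, with any number of variables, are decided in time $2^{O(N/\log N)}$ and polynomial space. For every $v\ge2$ the bound on the number of rows is optimal up to the constant in the exponent, even if arbitrary Kripke models are allowed in place of tables. We also find the worst-case size of the original tables, before and after the deletion of unsound rows.
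\end{abstract}

{\bf MSC class:} 03B20; 03B25; 03B35; 68Q25

\section{Introduction}

By a theorem of G\"odel from 1932, no finite logical matrix characterizes intuitionistic propositional logic (\ipl)~\cite{Godel}. A form of the truth-table method survives nevertheless. Building on Gr\"atz's procedure for \textbf{S4}~\cite{Gratz}, Leme, Coniglio and Lopes~\cite{LCL} introduced a non-deterministic matrix with three values $\bT$, $\bU$ and $\bF$. One writes down all the rows that this matrix allows, and then repeatedly deletes those having an entry $\bU$ that no remaining row supports. Their main theorem says that the resulting table is sound and complete for \ipl. They bound its size by $2^{|sub(\varphi)|}$, where $sub(\varphi)$ is the set of subformulas of the input $\varphi$. They also note that their algorithm uses exponential space, and that long formulas give very large tables even when they have few variables.

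How much of this cost is due to the logic itself? \ipl\ is PSPACE-complete~\cite{Statman}, and so is its two-variable fragment~\cite{Rybakov}. For formulas of length $n$, the best general bound that we know in the literature is $2^{O(n)}$, both for the decision time and for the size of Kripke countermodels (see~\cite{CZ}). Hudelmaier's procedure~\cite{Hudelmaier} needs only space $O(n\log n)$, which gives a time bound of $2^{O(n\log n)}$. Countermodels with $2^{\Omega(n)}$ worlds are sometimes necessary, but the standard examples have $\Omega(n)$ variables and take about $n\log n$ bits to write down. Hence they do not settle the question for few variables, nor in terms of the actual size of the input.

We settle it for the size of tables and of countermodels. Consider formulas of length at most $n$ with at most $v$ variables, where $2\le v\le n$, and put
\[
\lambda=\frac{\log n}{\log v}.
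\]
The worst-case sizes are as follows, with absolute constants in the exponents.

\begin{center}
\begin{tabular}{lll}
\toprule
Table before deletions & $2^{\Theta(n)}$ & Proposition~\ref{prop:fib}\\
Table after deletions & $2^{\Theta(n\log(2\lambda)/\lambda)}$ & Theorem~\ref{thm:full}\\
Smallest sound and complete subtable & $2^{\Theta(n/\lambda)}$ & Corollary~\ref{cor:tight}\\
Smallest Kripke countermodel & $2^{\Theta(n/\lambda)}$ & Corollary~\ref{cor:tight}\\
\bottomrule
\end{tabular}
\end{center}

\noindent
For fixed $v\ge2$, the three exponents are $n$, $n\log\log n/\log n$ and $n/\log n$.

Our main result, Theorem~\ref{thm:main}, is an algorithm that generates a sound and complete subtable in time $2^{O(n/\lambda)}$ and polynomial working space. On inputs of $N$ bits it runs in time $2^{O(N/\log N)}$, whatever the number of variables. This is also the worst-case order of size of a \emph{classical} truth-table, since $N$ bits have room for $\Theta(N/\log N)$ distinct variables. The second line of the display shows that no procedure which lists all the sound rows can be this fast.

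The algorithm rests on two observations. There are few distinct short formulas, and few subformulas of the input have two long components. A recursive call that assumes a new short formula can therefore occur only a few times along a branch of the recursion, and we can afford polynomially many such calls at each stage. The remaining calls concern formulas with two long components, and we show that each of these formulas costs only a constant factor.

Section~\ref{sec:prelim} recalls the tables of~\cite{LCL}. Section~\ref{sec:proc} defines the new procedure and proves it sound and complete, and Section~\ref{sec:complexity} bounds its cost. The matching lower bound is obtained in Section~\ref{sec:lower}, and the original tables are measured in Section~\ref{sec:full}. Sections~\ref{sec:related} and~\ref{sec:final} discuss earlier work and the questions that remain.

\section{Preliminaries: rows, supports and adequate tables}\label{sec:prelim}

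Formulas are built from variables by $\neg,\land,\lor,\to$. The \emph{length} $|\alpha|$ of $\alpha$ is the number of occurrences of variables and connectives in it. The length of a sequent $\Gamma\Rightarrow\varphi$ is the sum of the lengths of its formulas. We write $\vdash$ for derivability in \ipl, and we use its soundness and completeness for Kripke models~\cite[Ch.~2]{CZ}. In a Kripke model, truth is preserved upwards. Logarithms are binary unless a base is shown, and $X+\alpha$ stands for $X\cup\{\alpha\}$.

Given $\Gamma\Rightarrow\varphi$, let $\Lambda$ consist of its subformulas and an auxiliary falsity constant $\bot$. Implications and negations are both called \emph{conditionals}. Every compound formula $\gamma$ has two \emph{components} $\gamma_1,\gamma_2$. These are $\alpha,\beta$ if $\gamma$ is $\alpha\land\beta$, $\alpha\lor\beta$ or $\alpha\to\beta$, and they are $\alpha,\bot$ if $\gamma$ is $\neg\alpha$. For $X\subseteq\Lambda$ let
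\[
\cl(X)=\{\gamma\in\Lambda\mid X\vdash\gamma\}.
\]

\begin{definition}[Rows]
A \emph{row} over $\Lambda$ is a set $X\subseteq\Lambda\setminus\{\bot\}$ such that, for $\gamma\in\Lambda$:
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item a conjunction $\gamma$ is in $X$ iff $\gamma_1\in X$ and $\gamma_2\in X$;
\item a disjunction $\gamma$ is in $X$ iff $\gamma_1\in X$ or $\gamma_2\in X$;
\item for a conditional $\gamma$: if $\gamma_2\in X$ then $\gamma\in X$, and if $\gamma,\gamma_1\in X$ then $\gamma_2\in X$.
\end{enumerate}
\end{definition}

\begin{definition}[Supported tables]
A conditional $\gamma\in\Lambda$ is \emph{open} in a set $X\subseteq\Lambda$ if $\gamma\notin X$ and $\gamma_1\notin X$. A \emph{support} for $\gamma$ at $X$ is a row $Y\supseteq X$ with $\gamma_1\in Y$ and $\gamma\notin Y$. A \emph{table} is a set of rows. It is \emph{supported} if, for each of its rows $X$, it contains a support at $X$ for every conditional open in $X$.
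\end{definition}

\begin{remark}
These are the notions of~\cite{LCL} in set notation. The row $X$ represents the partial valuation that gives $\bT$ to the members of $X$, $\bU$ to the conditionals open in $X$, and $\bF$ to everything else. The set of all rows is the initial table $\iPV(\Lambda)$. Unions of supported tables are supported, so there is a largest one. It is the intuitionistic truth-table $\iPLV(\Lambda)$ of~\cite{LCL}, because the deletion process ends with a supported table and never removes a row belonging to one.
\end{remark}

The \emph{type} of a world in a Kripke model is the set of members of $\Lambda$ that it forces.

\begin{lemma}\label{lem:basic}
Let $\mathcal T$ be a supported table.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a row of $\mathcal T$ contains $X$ and omits a conditional $\gamma$, then $\mathcal T$ contains a support for $\gamma$ at $X$.
\item Ordered by inclusion, $\mathcal T$ is a Kripke model in which each row is its own type. In particular, $\cl(Y)=Y$ for all $Y\in\mathcal T$.
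\item The types of the worlds of any Kripke model form a supported table.
\item For $X\subseteq\Lambda$ and $\gamma\in\Lambda$: $X\vdash\gamma$ iff every row of $\iPLV(\Lambda)$ containing $X$ contains $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Y$ be such a row. If $\gamma_1\in Y$, then $Y$ is a support. Otherwise $\gamma$ is open in $Y$, and we take a support at $Y$.

(ii) Let each row force the variables belonging to it, and argue by induction on formulas using (R1)--(R3). If a conditional $\gamma$ is not in $Y$, then (i) gives a row above $Y$ that contains $\gamma_1$ and omits $\gamma$, hence omits $\gamma_2$.

(iii) Types are rows. If a world does not force a conditional $\gamma$, some world above it forces $\gamma_1$ and not $\gamma_2$. The type of that world is a support.

(iv) This follows from (ii), (iii) and Kripke completeness.
\end{proof}

Item (iv), for $X=\Gamma$ and $\gamma=\varphi$, is the main theorem of~\cite{LCL}. We look for smaller tables with the same property.

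\begin{definition}[Adequate tables]
A table is \emph{adequate for} $X\subseteq\Lambda$ if it is supported and, for each $\gamma\in\Lambda\setminus\cl(X)$, it has a row that contains $X$ and omits $\gamma$.
\end{definition}

A table adequate for $\Gamma$ is thus a subtable of $\iPLV(\Lambda)$ that is sound and complete: for every $\gamma\in\Lambda$, we have $\Gamma\vdash\gamma$ iff $\gamma$ gets $\bT$ in each of its rows in which all of $\Gamma$ gets $\bT$.

\section{A recursive truth-tables procedure for \ipl}\label{sec:proc}

\subsection{Pivots and the two algorithms}

Fix a set $S\subseteq\Lambda$ with $\bot\in S$. Its members are called \emph{pivots}; in Section~\ref{sec:complexity} they will be the short subformulas of the input.

\begin{definition}
A compound formula in $\Lambda$ is \emph{light} if one of its components is a pivot, and \emph{heavy} otherwise. The set of heavy formulas is denoted by $H$.
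\end{definition}

We define two mutually recursive algorithms. The first computes $\cl(X_0)$, and the second decides whether a given pivot follows from $X_0$. Both print rows on a write-only output. All choices are made according to a fixed ordering.

\medskip
\noindent{\bf Algorithm 1: $\Close(X_0)$, for $X_0\subseteq\Lambda$.} Start with $X:=X_0$ and $W:=\Lambda$.
\begin{enumerate}
\item As long as one of the following cases applies, execute the first that does.
\begin{enumerate}[label=(\alph*)]
\item $\bot\in X$. Return $W$.
\item A formula missing from $X$ is required by either direction of (R1), by the `if' direction of (R2), or by (R3). Add it to $X$.
\item Some light disjunction in $X$ has no component in $X$. Let $s$ be a component that is a pivot and let $\alpha$ be the other one. Put $W:=W\cap\Close(X+s)$ and then $X:=X+\alpha$.
\item Some light conditional $\gamma$ is open in $X$, and $X\vdash\gamma$. Add $\gamma$ to $X$.
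\end{enumerate}
To find out whether (d) applies, try the open light conditionals $\gamma$ in turn. If $\gamma_1\in S$, check whether $\gamma\in\Close(X+\gamma_1)$. Otherwise run $\Test(X+\gamma_1,\gamma_2)$.
\item If some heavy disjunction $\gamma\in X$ has no component in $X$, return
\[
W\cap\Close(X+\gamma_1)\cap\Close(X+\gamma_2).
\]
\item Let $O$ be the set of heavy conditionals open in $X$. While $O\ne\emptyset$, pick $\gamma\in O$ and compute $Y:=\Close(X+\gamma_1)$. If $\gamma\in Y$, return $W\cap\Close(X+\gamma)$. If not, put $O:=O\cap Y$.
\item Print $X$ and return $W\cap X$.
\end{enumerate}

Observe that the update in Step~3 discards every conditional outside $Y$, and not just $\gamma$. Observe also that, whenever $\Test(X+\gamma_1,\gamma_2)$ is run, $\gamma_2$ is a pivot and neither $\gamma_2$ nor $\bot$ lies in $X+\gamma_1$. Indeed, $\gamma_1\notin S$ and cases (a) and (b) do not apply.

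The second algorithm works with triples $(X,F,Z)$ of subsets of $\Lambda$ in which $X\cap F=\emptyset$. The intention is that $X$ holds and $F$ fails at some world, while $Z$ holds at all the worlds strictly above it. The \emph{requirements} on such a triple are listed in Table~\ref{tab:req}. Each has one or two \emph{alternatives}. A requirement \emph{fails} if its condition holds and none of its alternatives does.

\begin{table}[ht]
\centering
\begin{tabular}{clll}
\toprule
 & Form of $\gamma$ & Condition & Alternatives\\
\midrule
1 & conjunction & $\gamma\in X$ & $[\gamma_1,\gamma_2\in X]$\\
2 & disjunction & $\gamma\in X$ & $[\gamma_1\in X]$ or $[\gamma_2\in X]$\\
3 & conditional & $\gamma\in X$ and $\gamma_1\in Z$ & $[\gamma_1\in F]$ or $[\gamma_2\in X]$\\
4 & conjunction & $\gamma\in F\cap Z$ & $[\gamma_1\in F]$ or $[\gamma_2\in F]$\\
5 & disjunction & $\gamma\in F\cap Z$ & $[\gamma_1,\gamma_2\in F]$\\
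6 & conditional & $\gamma\in F\cap Z$ & $[\gamma_1\in X$ and $\gamma_2\in F]$\\
\bottomrule
\end{tabular}
\caption{Requirements on a triple $(X,F,Z)$.}\label{tab:req}
\end{table}

\begin{definition}
The set $R=R(X,Z)\subseteq\Lambda\setminus\{\bot\}$ is defined by recursion on formulas. A variable is in $R$ iff it is in $X$. Conjunctions and disjunctions are evaluated by (R1) and (R2). A conditional $\gamma$ is in $R$ iff $\gamma\in Z$ and, in addition, $\gamma_1\notin R$ or $\gamma_2\in R$.
\end{definition}

\noindent{\bf Algorithm 2: $\Test(X_0,s)$, for $s\in S$ and $X_0\subseteq\Lambda\setminus\{s,\bot\}$.} For each set $P\subseteq S\setminus(X_0\cup\{s,\bot\})$ in turn, explore the following tree of triples depth first.
\begin{enumerate}
\item At the root, $X=X_0\cup P$, $F=S\setminus X$ and $Z=\Close(X+s)$.
\item If some requirement fails at a node $(X,F,Z)$, take the first one. For each of its alternatives, enlarge $(X,F)$ minimally to a pair $(X',F')$ satisfying that alternative. If $X'\cap F'\ne\emptyset$, discard the pair. Otherwise $(X',F',\Close(Z\cup X'))$ is a child of the node.
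\item If no requirement fails at a node $(X,F,Z)$, print $R(X,Z)$ and end the call to \Test\ with the answer `no'.
\end{enumerate}
If all the trees are exhausted, answer `yes'.

\medskip
The non-empty set $X\cup F$ grows strictly from a node to its children. So each branch has at most $|\Lambda|$ nodes.

\begin{example}
Let $\delta=p\lor\neg p$, $\varphi=\neg\neg\delta$ and $S=\{\bot\}$. To decide whether $\vdash\varphi$, case (d) runs $\Test(\{\neg\delta\},\bot)$. Here $Z=\Lambda$ at every node. Requirement~3 puts $\delta$ in $F$, and requirement~5 then puts $p$ and $\neg p$ in $F$. Requirement~6 asks for $p\in X$, so the only branch ends and the answer is `yes'. In general, for $s=\bot$ Algorithm~2 is a classical tableau, in accordance with Glivenko's theorem.
\end{example}

\subsection{Soundness and completeness of the procedure}

\begin{lemma}\label{lem:root}
Suppose that $X\cap F=\emptyset$, $\bot\in F$, $X\subseteq Z=\cl(Z)$, and no requirement fails at $(X,F,Z)$. Then $R=R(X,Z)$ is a row, $X\subseteq R\subseteq Z$, $R\cap F=\emptyset$, and no conditional open in $R$ belongs to $Z$.
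\end{lemma}
\begin{proof}
Since $X\subseteq Z=\cl(Z)$, induction on formulas gives $R\subseteq Z$. Let $\gamma$ be a conditional. If $\gamma_2\in R$ then $\gamma_2\in Z$, so $\gamma\in Z$ and $\gamma\in R$. The other conditions on rows hold by the definition of $R$. If $\gamma\in Z$ and $\gamma_1\notin R$ then $\gamma\in R$, which proves the last claim.

We show by simultaneous induction that $\gamma\in X$ implies $\gamma\in R$, and that $\gamma\in F$ implies $\gamma\notin R$. For variables and $\bot$ this follows from $X\cap F=\emptyset$ and $\bot\in F$. If $\gamma\in F\setminus Z$, then $\gamma\notin R$ because $R\subseteq Z$. If $\gamma\in X$ is a conditional and $\gamma_1\notin Z$, then $\gamma\in Z$ and $\gamma_1\notin R$, so $\gamma\in R$. The remaining cases are the six conditions of Table~\ref{tab:req}. In each of them an alternative holds, and the induction hypothesis gives the claim.
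\end{proof}

In the next statement, the rows printed by a call include those printed by its subcalls.

\begin{theorem}[Soundness and completeness]\label{thm:correct}
Both algorithms terminate, and:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Test(X_0,s)$ answers `yes' iff $X_0\vdash s$. It prints a supported table. If the answer is `no', this table has a row that contains $X_0$ and omits $s$.
\item $\Close(X_0)$ returns $\cl(X_0)$ and prints a table adequate for $X_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $|\Lambda\setminus X_0|$. In both algorithms the set passed to any subcall properly contains $X_0$, so the subcalls behave as stated. The trees of Algorithm~2 are finite. In Algorithm~1, the set $X$ grows in Step~1 and $O$ shrinks in Step~3. This gives termination.

\smallskip
\noindent{\bf Algorithm 2.} By induction along a branch, $Z=\cl(X+s)$ at every node.

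Suppose that the answer `no' is given at $(X,F,Z)$. The subcalls have printed a supported table $\mathcal T$. It includes a table adequate for a set whose closure is $Z$. By Lemma~\ref{lem:basic}(ii), each formula of $\Lambda\setminus Z$ is therefore omitted by a row of $\mathcal T$ containing $Z$. Let $R=R(X,Z)$. By Lemma~\ref{lem:root}, $R\subseteq Z$ and the conditionals open in $R$ lie outside $Z$. So they have supports in $\mathcal T$, by Lemma~\ref{lem:basic}(i), and $\mathcal T\cup\{R\}$ is supported. We have $X_0\subseteq R$, and $s\notin R$ because $s\in F$. Hence $X_0\nvdash s$. If the answer is `yes', only the subcalls print, and the printed table is again supported.

Conversely, suppose that $X_0\nvdash s$. Among the rows of $\iPLV(\Lambda)$ that contain $X_0$ and omit $s$, choose a maximal one, $Q$. Call a node \emph{compatible} if $X\subseteq Q$ and $F\cap Q=\emptyset$. The root of the tree for $P=(Q\cap S)\setminus X_0$ is compatible. We claim that a compatible node at which a requirement fails has a compatible child. For requirements 1--5 this follows from (R1)--(R3) for $Q$. For requirement~6, let $\gamma\in F\cap Z$ be a conditional. Then $\gamma\notin Q$, so $\gamma_2\notin Q$. Suppose that $\gamma_1\notin Q$. Then $\gamma$ has a support $Q'\supsetneq Q$ in $\iPLV(\Lambda)$. By maximality $s\in Q'$, and so $\gamma\in Z=\cl(X+s)\subseteq Q'$, a contradiction. Thus $\gamma_1\in Q$, and the claim holds. Being finite, this tree has a node at which no requirement fails. So the answer is `no'.

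\smallskip
\noindent{\bf Algorithm 1.} For a conditional $\gamma$, the three statements $X\vdash\gamma$, $X+\gamma_1\vdash\gamma$ and $X+\gamma_1\vdash\gamma_2$ are equivalent. Hence the derivability checks in (d) and in Step~3 are correct. For a disjunction $\gamma\in X$ we have $\cl(X)=\cl(X+\gamma_1)\cap\cl(X+\gamma_2)$. It follows that Step~1 preserves the equation
\[
\cl(X_0)=W\cap\cl(X),
\]
and that any value returned in Steps 1--3 equals $\cl(X_0)$.

Suppose that Step~4 is reached. Then $X$ is a row, since (a), (b), (c) and Step~2 do not apply. Let $\gamma$ be open in $X$. If $\gamma$ is light, the last check of (d) found that $X\nvdash\gamma$, and in doing so printed a row that contains $X$ and omits $\gamma$. If $\gamma$ is heavy, it was removed from $O$ because $\gamma\notin\Close(X')$ for some $X'\supseteq X$, and that call printed such a row. By Lemma~\ref{lem:basic}(i), the printed table remains supported when $X$ is added to it. Therefore $\cl(X)=X$, and the returned value is $\cl(X_0)$.

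In every case the printed table is supported. The returned value is an intersection of sets, each of which is $\Lambda$, a printed row containing $X_0$, or the value of a subcall $\Close(X')$ with $X'\supseteq X_0$. A formula outside $\cl(X_0)$ is outside one of these sets, so it is omitted by a printed row containing $X_0$.
\end{proof}

\section{The complexity of the procedure}\label{sec:complexity}

\subsection{Counting the calls}

Let $m=|\Lambda|$ and $M=72m^3$. The cost of a call will be measured by what is missing from its argument and also by what is missing from its result. For $X\subseteq\Lambda$ put
\begin{gather*}
\mu_1(X)=\sum_{\gamma\in H}\bigl|\{\gamma,\gamma_1,\gamma_2\}\setminus X\bigr|,
\qquad
\mu_2(X)=|H\setminus\cl(X)|,\\
B(X)=4^{\mu_1(X)+\mu_2(X)}\,M^{|S\setminus X|}.
\end{gather*}
None of these quantities increases when $X$ grows. The \emph{cost} of a call is the total number of calls to \Close\ that it executes, at any depth, including itself if it is such a call.

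\begin{lemma}\label{lem:cost}
The cost of $\Test(X_0,s)$ is at most $6mB(X_0)/M$, and the cost of $\Close(X_0)$ is at most $B(X_0)$.
\end{lemma}
\begin{proof}
We again use induction on $|\Lambda\setminus X_0|$. Write $B=B(X_0)$.

\smallskip
\noindent{\bf Algorithm 2.} Fix $P$. At every node of its tree, $S\subseteq X\cup F$. Suppose that one of the requirements 2, 3, 4 fails for a light formula. One of its alternatives asks that a pivot belong to $X$, or to $F$. As this does not hold, the pivot belongs to the other set, and the alternative is discarded. Call an edge of the tree \emph{heavy} if it arises from requirement 2, 3 or 4 for a heavy formula. We have shown that a node has two children only if the edges to them are heavy. Consequently, at most $2^km$ nodes have exactly $k$ heavy edges on their path from the root.

Consider such a node, and let $A$ be the argument of the call that computes its third coordinate. The set $A$ contains $X_0\cup P\cup\{s\}$, the first coordinate of the node, and the third coordinates of all its proper ancestors. The $k$ heavy edges come from $k$ distinct formulas: each formula is subject to only one of the requirements 2, 3, 4, and an alternative that holds continues to hold along the branch. Let $\gamma$ be one of these formulas, and let $(X,F,Z)$ be the ancestor at which it was treated. Then $A\setminus X_0$ contains a member of $\{\gamma,\gamma_1,\gamma_2\}$:
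\begin{itemize}
\item[--] for requirement 2, the chosen component;
\item[--] for requirement 3, the formula $\gamma_2$, which is in $Z$ because $\gamma,\gamma_1\in Z$, and is not in $X$ because the requirement fails;
\item[--] for requirement 4, the formula $\gamma$, which is in $F\cap Z$.
\end{itemize}
Hence $\mu_1(A)\le\mu_1(X_0)-k$, and so $B(A)\le4^{-k}M^{-|P|-1}B$. The total cost is at most
\[
\sum_P\sum_{k\ge0}2^km\cdot4^{-k}M^{-|P|-1}B
\le\frac{2mB}{M}\Bigl(1+\frac1M\Bigr)^{m}
\le\frac{6mB}{M}.
\]

\noindent{\bf Algorithm 1.} If $\bot\in X_0$, the cost is $1\le B$. Otherwise $B\ge M\ge12$.

In Step~1 at most $m$ passes get beyond case (a), and each makes at most $m$ subcalls. Each subcall is either a call to \Test\ or a call to \Close\ whose argument contains a new pivot. So Step~1 costs at most $m^2\cdot6mB/M=B/12$.

If Step~2 applies, it makes two calls. Each lowers $\mu_1$, so together they cost at most $B/2$, and Step~3 is not reached.

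In Step~3, let $\gamma^1,\dots,\gamma^d$ be the conditionals that are picked and found to be underivable, in this order, and let $Y_j=\cl(X+\gamma^j_1)$. They are distinct members of $H\setminus\cl(X)$. The conditionals $\gamma^{j+1},\dots,\gamma^d$ survived the update $O:=O\cap Y_j$, so they belong to $Y_j$. Also $\gamma^j_1\notin X$. Therefore
\[
\mu_2(X+\gamma^j_1)\le\mu_2(X)-(d-j),
\qquad
\mu_1(X+\gamma^j_1)\le\mu_1(X)-1.
\]
These $d$ calls cost at most $\sum_{j=1}^d4^{-(d-j+1)}B\le B/3$. If a derivable conditional $\gamma$ is picked, there are two more calls, with arguments $X+\gamma_1$ and $X+\gamma$. Each lowers $\mu_1$ and costs at most $B/4$.

Altogether the cost is at most $1+B/12+B/3+B/2=1+11B/12\le B$.
\end{proof}

\begin{proposition}\label{prop:param}
For any choice of pivots, $\Close(\Gamma)$ runs in time $2^{8|H|}(72m^3)^{|S|}$ times a polynomial in the size of the input, and in polynomial working space.
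\end{proposition}
\begin{proof}
Since $\mu_1+\mu_2\le4|H|$, Lemma~\ref{lem:cost} bounds the number of calls to \Close\ by $2^{8|H|}M^{|S|}$. Every node visited by Algorithm~2 makes its own call to \Close. Apart from subcalls, each call to \Close\ and each node takes polynomial time.

Calls to \Close\ are nested to depth at most $m+1$. At each depth we store a bounded number of subsets of $\Lambda$ and one branch of a tree of Algorithm~2. This takes $O(m^3)$ bits in all. The printed rows are never read.
\end{proof}

\subsection{Short formulas as pivots}

Suppose that sequents are written as words over a finite alphabet in one of the usual ways, for instance in Polish notation, with the variables written as single letters or with binary indices. All we need is that distinct formulas are written as distinct words, and that the immediate subformulas of a formula, like the formulas of a sequent, occupy disjoint subwords.

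\begin{lemma}\label{lem:pivots}
If the input is a word of length $N\ge2$ over $q\ge2$ letters, then pivots can be chosen in polynomial time so that $|S|\le2\sqrt N$ and $|H|\le2N\log q/\log N$.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor\frac12\log_qN\rfloor$. Let $S$ consist of $\bot$ and the subformulas written with at most $\ell$ letters. Then $|S|\le1+q+\dots+q^\ell\le2\sqrt N$.

The occurrences of subformulas with more than $\ell$ letters form a forest. Its leaves occupy disjoint subwords, so there are at most $N/(\ell+1)\le2N\log q/\log N$ of them. Every heavy formula occurs as a node with two children in this forest, and the number of such nodes is at most the number of leaves.
\end{proof}

We can now prove the main result.

\begin{theorem}[Subexponential truth-tables for \ipl]\label{thm:main}
There is a deterministic algorithm that, given $\Gamma\Rightarrow\varphi$, decides whether $\Gamma\vdash\varphi$ and prints a subtable of $\iPLV(\Lambda)$ adequate for $\Gamma$. It uses polynomial working space. Its running time, and hence the number of rows, is at most
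\begin{enumerate}[label=\textup{(\roman*)}]
\item $2^{O(n\log v/\log n)}$, if the sequent has length at most $n$ and at most $v$ variables, where $2\le v\le n$;
\item $2^{O(N/\log N)}$, if the sequent is written with $N$ letters of a fixed finite alphabet.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose the pivots by Lemma~\ref{lem:pivots}, run $\Close(\Gamma)$, and check whether $\varphi$ belongs to the result. This is correct by Theorem~\ref{thm:correct}. Since $m\le N+1$, Proposition~\ref{prop:param} gives polynomial space and time
\[
2^{16N\log q/\log N+O(\sqrt N\log N)}.
\]
For fixed $q$ this is (ii). For (i), use Polish notation with one letter for each variable, so that $q\le v+4$ and $N\le n$. To have both bounds at once, compute both sets of pivots and use the one that gives the smaller bound in Proposition~\ref{prop:param}.
\end{proof}

\section{Optimality of the new tables}\label{sec:lower}

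\subsection{Short names for variables}

Lower bounds are easy to obtain when many variables are available. To transfer them to $v$ variables, we replace each variable by a formula whose length is only logarithmic, to the base $v$, in the number of variables replaced. We allow two groups of variables because Section~\ref{sec:full} needs names of two different lengths.

\begin{lemma}[Naming lemma]\label{lem:names}
There is a constant $C\ge1$ with the following property. Let $v\ge2$, and let $V_1,V_2$ be disjoint non-empty finite sets of variables. There is a substitution $\sigma$ that maps each $x\in V_r$ to a formula in the variables $p,z_1,\dots,z_{v-1}$ with
\[
|\sigma(x)|\le C(1+\log_v|V_r|)\qquad(r=1,2),
\]
and such that, for every Kripke model $\mathfrak M$ over $V_1\cup V_2$, there is a Kripke model $\mathfrak M'$ containing the worlds of $\mathfrak M$ and satisfying
\[
\mathfrak M',w\Vdash\sigma(\alpha)\iff\mathfrak M,w\Vdash\alpha
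\]
for all worlds $w$ of $\mathfrak M$ and all negation-free formulas $\alpha$ over $V_1\cup V_2$.
\end{lemma}
\begin{proof}
The model $\mathfrak M'$ has three disjoint parts: a ladder, a set of name points, and the worlds of $\mathfrak M$. Each point outside the ladder is given a positive integer, its \emph{level}.

\smallskip
\noindent{\bf The ladder.} Take points $a_0,a_1,\dots$, with $a_i<a_j$ iff $i\ge j+2$, and let $p$ hold only at $a_0$. Define
\[
\nu_0=p\land\neg p,\qquad\nu_1=p,\qquad\nu_{j+2}=\nu_{j+1}\lor(\nu_{j+1}\to\nu_j).
\]
Then $a_i\Vdash\nu_j$ iff $i<j$. Indeed, assuming this for $j$ and $j+1$, the formula $\nu_{j+1}\to\nu_j$ fails at $a_i$ iff $a_i\le a_j$, that is, iff $i=j$ or $i\ge j+2$. Induction also gives $|\nu_j|\le4\cdot3^j$. Put $\tau_j=\nu_{2j+1}$. Then $|\tau_j|\le12\cdot9^j$, and $a_{2i}\Vdash\tau_j$ iff $i\le j$.

\smallskip
\noindent{\bf The name points.} The \emph{base points} are the pairs $(j,i)$ with $1\le j\le401$ and $1\le i<v$. The level of $(j,i)$ is $j$. Let $E^1_0$ consist of the base points with $j\le200$, let $E^2_0$ consist of those with $200<j\le400$, and let $e_*=(401,1)$.

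Let $t_r\ge0$ be least such that $v^{10^{t_r}}\ge|V_r|$. Then
\begin{equation}\label{eq:t}
10^{t_r}\le10(1+\log_v|V_r|).
\end{equation}
For $t<t_r$, let the layer $E^r_{t+1}$ be the set of all $10$-element subsets of $E^r_t$. Each such subset is a new point of level $402+t$, placed below its ten members. The name points are the base points and these new points.

We have $|E^r_0|=200(v-1)\ge100v$ and $|E^r_{t+1}|\ge(|E^r_t|/10)^{10}$. By induction, $|E^r_t|\ge100v^{10^t}$. So we can choose distinct points $e_x\in E^r_{t_r}$ for the variables $x\in V_r$. No other name point lies below a point $e_x$, or below $e_*$.

\smallskip
\noindent{\bf The model.} Give the worlds of $\mathfrak M$ the level $402+\max(t_1,t_2)$, which exceeds the level of every name point, and keep their order. Place each world $w$ below $e_*$, and below $e_x$ whenever $\mathfrak M,w\nVdash x$. Place each point of level $j$ below $a_{2j}$. The reflexive and transitive closure is a partial order. It does not change the order within any of the three parts, and outside the ladder the level never increases upwards. Since truth in $\mathfrak M$ is persistent,
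\begin{equation}\label{eq:see}
w\le e_x\iff\mathfrak M,w\nVdash x.
\end{equation}
In $\mathfrak M'$, let $p$ hold only at $a_0$. Let $z_i$ fail exactly at the points $u$ such that $u\le(j,i)$ for some $j$.

Let $g$ fix the ladder and send each point of level $j$ to $a_{2j}$. For every $u$, the map $g$ sends $\{u'\mid u'\ge u\}$ onto $\{a_i\mid a_i\ge g(u)\}$, and $u$ and $g(u)$ agree on $p$. So they agree on all formulas in $p$ alone. In particular, a point outside the ladder forces $\tau_j$ iff its level is at most $j$.

\smallskip
\noindent{\bf The names.} For base points and for $e\in E^r_{t+1}$, respectively, define
\[
\psi_{(j,i)}=\tau_j\to(z_i\lor\tau_{j-1}),
\qquad
\psi_e=\tau_{402+t}\to\bigvee_{e'\in e}\psi_{e'}.
\]
We show by induction on the layer that $e$ is the unique point that forces the antecedent of $\psi_e$ but not its consequent. It follows that $\psi_e$ fails exactly at the points $u\le e$.

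In both cases $e$ itself has this property. Let $u$ be any point that has it. If $e=(j,i)$, then $z_i$ fails at $u$, so $u$ is outside the ladder and has level exactly $j$. Thus $u$ is a base point. Distinct base points are incomparable, so $u=(j,i)$. If $e\in E^r_{t+1}$, then $u$ lies below the ten members of $e$ and has level at most $402+t$. So $u\in E^r_{t'}$ for some $t'\le t+1$. A point of a layer with $t'\le t$ is $\le$ at most one member of $E^r_t$. Hence $t'=t+1$ and $u=e$.

Let $L_t$ be the greatest length of $\psi_e$ for $e\in E^r_t$. The formulas for base points have length bounded by an absolute constant, and $L_{t+1}\le10L_t+10+12\cdot9^{402+t}$. Dividing by $10^{t+1}$ and summing gives $L_t=O(10^t)$. Put
\[
\sigma(x)=\psi_{e_x}\lor\psi_{e_*}.
\]
This does not depend on $\mathfrak M$, and it has the required length by~\eqref{eq:t}.

The formula $\sigma(x)$ fails exactly at the common lower bounds of $e_x$ and $e_*$. By~\eqref{eq:see}, these are the worlds of $\mathfrak M$ at which $x$ fails. The points outside $\mathfrak M$ form an upward closed set on which every $\sigma(x)$ holds, so $\sigma(\alpha)$ holds there for every negation-free $\alpha$. The required equivalence now follows by induction on $\alpha$, since no point outside $\mathfrak M$ can refute the consequent of an implication.
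\end{proof}

\subsection{A lower bound for arbitrary Kripke models}

For $k\ge1$ and $1\le i\le k$, define
\[
\theta_0=\bigvee_{j=1}^k(x_j\land x'_j),
\qquad
\theta_i=(\theta_{i-1}\to y_i)\to\bigl((x_i\to y_i)\lor(x'_i\to y_i)\bigr).
\]
The formula $\theta_k$ is negation-free, and it has $3k$ variables and length $14k-1$.

\begin{lemma}\label{lem:theta}
The formula $\theta_k$ is not a theorem of \ipl, and each of its Kripke countermodels has at least $2^k$ worlds.
\end{lemma}
\begin{proof}
For $0\le i\le k$, a \emph{world of rank $i$} is a set consisting of exactly one of $x_j,x'_j$ for each $j>i$. Order these sets by inclusion, and let each force the variables that it contains. Then $\theta_0$ fails everywhere. For $i=1,\dots,k$ in turn, let $y_i$ hold exactly where $\theta_{i-1}$ does. The antecedent of $\theta_i$ then holds everywhere. A world of rank $i$ has two successors of rank $i-1$, one forcing $x_i$ and the other $x'_i$. By induction, $\theta_i$ fails at every world of rank $i$.

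Now consider any Kripke model. If $\theta_i$ fails at $w$, there is $w'\ge w$ that forces $\theta_{i-1}\to y_i$ and forces neither $x_i\to y_i$ nor $x'_i\to y_i$. So $\theta_{i-1}$ fails at some world above $w$ forcing $x_i$, and at some world above $w$ forcing $x'_i$. Suppose that $\theta_k$ fails somewhere, and choose one variable from each pair $x_i,x'_i$. Iterating, we reach a world that forces the chosen variables and refutes $\theta_0$. It therefore forces none of the other $x_i,x'_i$. The $2^k$ choices give distinct worlds.
\end{proof}

\begin{theorem}\label{thm:lower}
There are constants $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $2\le v\le n$, some non-theorem of length at most $n$ with at most $v$ variables has no Kripke countermodel with fewer than $2^{cn\log v/\log n}$ worlds.
\end{theorem}
\begin{proof}
Recall that $\lambda=\log_vn$, so $1\le\lambda\le\log n$. Let $k=\lfloor n/(28C\lambda)\rfloor$. Then $3k\le n$, and $k\ge n/(56C\lambda)$ for large $n$. Apply Lemma~\ref{lem:names} with $V_1$ the variables of $\theta_k$ and $V_2$ consisting of one unused variable. We get $|\sigma(\theta_k)|\le14kC(1+\lambda)\le n$, and $\sigma(\theta_k)$ is not a theorem. Any countermodel of $\sigma(\theta_k)$ becomes a countermodel of $\theta_k$, on the same worlds, if each variable $x$ is declared true exactly where $\sigma(x)$ holds. By Lemma~\ref{lem:theta} it has at least $2^k$ worlds.
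\end{proof}

\begin{corollary}\label{cor:tight}
For sequents $\Gamma\Rightarrow\varphi$ of length at most $n$ with at most $v$ variables, the worst-case size of a smallest table adequate for $\Gamma$ is $2^{\Theta(n\log v/\log n)}$, uniformly for $2\le v\le n$. The same is true of the smallest Kripke countermodel of an underivable sequent. In terms of the number $N$ of bits of the input, both sizes are $2^{\Theta(N/\log N)}$.
\end{corollary}
\begin{proof}
If $\Gamma\nvdash\varphi$, a table adequate for $\Gamma$ is a Kripke countermodel, by Lemma~\ref{lem:basic}(ii). Apply Theorems~\ref{thm:main} and~\ref{thm:lower}. For the last claim, note that a two-variable formula of length $n$ takes $O(n)$ bits.
\end{proof}

\section{The size of the original tables}\label{sec:full}

We return to the two tables built in~\cite{LCL}. For the initial one, the bound $2^{|sub(\varphi)|}$ can be replaced by an exact value. Let $f_0=0$, $f_1=1$, $f_2=1,\dots$ be the Fibonacci numbers, and recall that $f_af_b+f_{a+1}f_{b+1}=f_{a+b+1}$.

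\begin{proposition}\label{prop:fib}
If $\varphi$ has $k$ subformulas, its initial table has at most $f_{k+2}$ rows. The bound is attained by the one-variable formula $\neg\cdots\neg p$ of length $k$.
\end{proposition}
\begin{proof}
We prove a more general claim by induction on $\alpha$. Let $\Lambda_0\ni\bot$ be closed under subformulas, and let $\alpha$ have $k$ subformulas outside $\Lambda_0$. Then a row over $\Lambda_0$ has at most $f_{k+2}$ extensions to $\Lambda_0\cup sub(\alpha)$, and at most $f_{k+1}$ of them omit $\alpha$.

This is clear if $k=0$ or $\alpha$ is a variable. Otherwise extend first to $sub(\alpha_1)$, adding $i$ formulas to the domain, and then to $sub(\alpha_2)$, adding $j$ more, so that $k=i+j+1$. There are at most $f_{i+2}f_{j+2}$ such extensions. At most $f_{i+1}f_{j+1}$ of them omit both components, and only these can leave a choice for $\alpha$. The total is at most $f_{i+2}f_{j+2}+f_{i+1}f_{j+1}=f_{k+2}$.

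A row that omits $\alpha$ omits a component of $\alpha$. Suppose that there are $a$ extensions to $sub(\alpha_1)$, of which $b$ omit $\alpha_1$. The number of extensions omitting $\alpha$ is then at most
\[
bf_{j+2}+(a-b)f_{j+1}=bf_j+af_{j+1}\le f_{i+1}f_j+f_{i+2}f_{j+1}=f_{k+1}.
\]
This proves the claim, and $\Lambda_0=\{\bot\}$ gives the bound. The rows for $\neg\cdots\neg p$ correspond to the binary words of length $k$ without two consecutive ones, and there are $f_{k+2}$ of these.
\end{proof}

When $v$ is fixed, the table that remains after the deletions is subexponential, but its exponent exceeds that of Corollary~\ref{cor:tight} by a factor of order $\log\log n$.

\begin{theorem}\label{thm:full}
Let $2\le v\le n$ and $\lambda=\log_vn$. The maximum of $|\iPLV(\Lambda)|$, over sequents of length at most $n$ with at most $v$ variables, is $2^{\Theta(n\log(2\lambda)/\lambda)}$, uniformly in $v$. The lower bound holds for single formulas.
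\end{theorem}
\begin{proof}
{\bf Upper bound.} Add a truth constant $\top$ to the language, and put $\ell=\lfloor\frac12\log_{v+5}n\rfloor$. Note that $v+5\le v^3$. If $\ell=0$, then $\lambda<6$ and the bound $2^n$ suffices. Otherwise $\lambda/12\le\ell\le\lambda/2$, and there are at most $2\sqrt n$ formulas of length at most $\ell$ in $\top$ and the given variables.

Give each occurrence of a subformula $\gamma$ the rank $\lfloor|\gamma|/\ell\rfloor$. The ranks of the children of an occurrence add up to at most its own rank. So the occurrences of positive rank are partitioned into maximal paths of constant rank, each with at most $\ell$ members. A formula of rank $\rho\ge1$ contains at most $2\rho-1$ paths. This follows by induction on $\rho$: the path through the root ends at an occurrence with at most two children, whose ranks are less than $\rho$ and add up to at most $\rho$. Hence there are at most $2n/\ell$ paths in all.

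For $X\in\iPLV(\Lambda)$, record the set $D$ of all formulas of length at most $\ell$ that are derivable from $X$. For each path, record also its shortest member belonging to $X$, or that there is none. We claim that these data determine $X$. Since $X=\cl(X)$, a subformula of rank $0$ is in $X$ iff it is in $D$. Let $\delta$ be the recorded member of a path, and let $\gamma$ be a longer member. Replacing that occurrence of $\delta$ in $\gamma$ by $\top$ gives a formula $\gamma'$ of length $|\gamma|-|\delta|+1\le\ell$. As $X\vdash\delta$, replacement of equivalents shows that $\gamma\in X$ iff $\gamma'\in D$. This proves the claim, and
\[
|\iPLV(\Lambda)|\le2^{2\sqrt n}(\ell+1)^{2n/\ell}=2^{O(n\log(2\lambda)/\lambda)}.
\]

\noindent{\bf Lower bound.} Let $h=\lceil\sqrt\lambda\,\rceil+1$ and $1\le k\le n$. Define
\[
\eta_{i,0}=x_i,\qquad\eta_{i,j}=y_j\to\eta_{i,j-1}\quad(1\le j\le h),\qquad\eta=\bigwedge_{i=1}^k\eta_{i,h}.
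\]
Take a Kripke model with maximal worlds $d_{i,j}$, for $1\le i\le k$ and $1\le j\le h$. The world $d_{i,j}$ forces exactly $y_1,\dots,y_j$ and the variables $x_{i'}$ with $i'\ne i$. For each function $g:\{1,\dots,k\}\to\{1,\dots,h\}$, add a world $u_g$ that forces no variable and lies below $d_{1,g(1)},\dots,d_{k,g(k)}$. For $j\ge1$, the formula $\eta_{i,j}$ fails at $u_g$ iff $j\le g(i)$. So these formulas separate the $h^k$ worlds $u_g$.

Apply Lemma~\ref{lem:names} with $V_1=\{x_1,\dots,x_k\}$ and $V_2=\{y_1,\dots,y_h\}$. In the new model, the subformulas $\sigma(\eta_{i,j})$ of $\sigma(\eta)$ still separate the worlds $u_g$. By Lemma~\ref{lem:basic}(iii), the truth-table of $\sigma(\eta)$ has at least $h^k$ rows. Its length is
\[
|\sigma(\eta)|=O\bigl(k(\lambda+h\log h)\bigr)=O(k\lambda).
\]
For large $n$ we can therefore take $k=\Omega(n/\lambda)$ with $|\sigma(\eta)|\le n$. Since $h^3\ge2\lambda$, the result follows.
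\end{proof}

\section{Related works}\label{sec:related}

We indicate here the closest earlier results and the sources of the ideas used above.

\smallskip
\noindent{\bf(1)} The tables and the notion of support are those of Leme, Coniglio and Lopes~\cite{LCL}, who adapted the method of Gr\"atz~\cite{Gratz}. Lopari\'c had earlier given a two-valued valuation semantics for \ipl, with a decision procedure~\cite{Loparic}. Recently Leme, Olarte and Pimentel~\cite{LOP} used a two-valued presentation, which amounts to our set notation, to encode the semantics for SMT solvers. Their aim is practical performance, whereas ours is the worst case.

\smallskip
\noindent{\bf(2)} Hudelmaier's calculus~\cite{Hudelmaier} saves space by bounding the length of the branches in proof search. Our analysis bounds the size of the entire search. Two of its ingredients have clear precedents. Passing to a maximal world that refutes a formula is the device behind selective filtration~\cite{CZ}, and it has a proof-theoretic counterpart in the \emph{a fortiori} rule of Corsi and Tassi~\cite{CT}. Letting worlds already found witness the failure of further implications is a feature of SAT-based provers such as Fiorentini's~\cite{Fiorentini}. The separate treatment of light and heavy formulas, and the count in Lemma~\ref{lem:cost}, are new as far as we know.

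\smallskip
\noindent{\bf(3)} Counting short subtrees is a standard way to gain a logarithmic factor in tree compression; see Ganardi et al.~\cite{GHJLN}. The partition into paths in Theorem~\ref{thm:full} is of the kind used in parallel tree contraction~\cite{GMT}. Sharing repeated subformulas does not by itself give Theorem~\ref{thm:main}, because a formula of length $n$ can have $n$ distinct subformulas. By Theorem~\ref{thm:full}, the full table remains too large even if equivalent subformulas are identified, since this does not change the number of its rows.

\smallskip
\noindent{\bf(4)} That \ipl\ requires exponentially large countermodels is due to Zakharyaschev and Popov; see~\cite[Ch.~18]{CZ}. Lemma~\ref{lem:theta} is a version of this known fact. Its use of auxiliary variables to avoid repeating a subformula follows the reductions of Statman~\cite{Statman} and \v Svejdar~\cite{Svejdar}. In particular, the order of size in Corollary~\ref{cor:tight} was known when $v$ is proportional to $n$. Rybakov~\cite{Rybakov} embedded \ipl\ into its two-variable fragment in polynomial time, by attaching a layered model above a given one. Lemma~\ref{lem:names} follows that plan and uses the Rieger--Nishimura ladder~\cite{Nishimura} to mark the layers. It obtains names of logarithmic length because each name contains just one copy of each of its ten constituents.

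\section{Concluding remarks}\label{sec:final}

We have shown that the soundness and completeness theorem of~\cite{LCL} holds for subtables with $2^{O(n\log v/\log n)}$ rows, and that these can be generated within the same time bound in polynomial space. For every $v$ between $2$ and $n$, neither supported tables nor Kripke countermodels can be smaller in the worst case, up to the constant in the exponent. We have not tried to optimize the constants, and those of the lower bounds are far from those of the upper bounds.

The lower bound applies to every procedure that writes out an adequate table or a countermodel. It does not exclude a faster algorithm that only answers yes or no. Lemma~\ref{lem:names} shows what such an algorithm would imply. For $v=2$ the substitution is computable in polynomial time, and it turns a negation-free formula of length $n$ into a two-variable formula of length $O(n\log n)$ that is a theorem iff the original one is. So time $2^{o(n/\log n)}$ for two variables would give time $2^{o(n)}$ for all negation-free formulas. Whether this is possible remains open. We also leave open whether Gr\"atz's tables for \textbf{S4} can be reduced in the same way. Our analysis uses the persistence of all pivots, which fails for modal formulas.

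\end{document}
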